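\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{K\"ahler Submanifolds of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact complex submanifold $M$ of $\CP^N$ is of finite type if the entries of the projector onto the tautological line are finite sums of Laplace eigenfunctions on $M$. We classify the curves, the surfaces, and the complete intersections of finite type, with no bound on the number of eigenvalues and no assumption on the curvature. The curves and surfaces are the Veronese embeddings of $\CP^1$ and $\CP^2$ and the Segre-Veronese embeddings of $\CP^1\times\CP^1$. The complete intersections are the linear subspaces and the standard quadrics. We also characterize the Veronese manifolds of every dimension. The proofs use the meromorphic continuation of the Laplace-Beltrami operator to $M\times\bar M$.
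\end{abstract}

\maketitle

\section{Introduction}

The projective space $\CP^N$ is embedded in the space of Hermitian matrices by the mapping $P$ which assigns to a line the orthogonal projector onto it. Let $M\subset\CP^N$ be a compact connected complex submanifold with the metric induced by the Fubini-Study metric, and let $\Delta$ be its Laplace-Beltrami operator. The submanifold $M$ is said to be {\it of finite type} if on $M$
\begin{equation}\label{E:type}
   P=P_0+P_1+\ldots+P_k,\qquad \Delta P_j=\lambda_jP_j,
\end{equation}
where $\lambda_0=0$, the numbers $\lambda_j$ are distinct, and $P_j\neq0$. The number $k$ is called the type of $M$. Equivalently, all covariant symbols $\operatorname{tr}(AP)$ in the sense of Berezin \cite{Ber} have finite spectral expansions.

Submanifolds of finite type were introduced by Chen, and their classification is the basic problem of his theory (see \cite{Ch1}, \cite{Ch2}). The K\"ahler case was first studied by Ros in \cite{R1} and \cite{R2}. The submanifolds of type 1 are the linear subspaces. By the work of Ros and Udagawa, those of type 2 are the nonlinear Einstein submanifolds with parallel second fundamental form (see \cite{R2}, \cite{U1}). Hermitian symmetric submanifolds of type 3 were studied in \cite{U2}. These results rest on explicit formulas for the first few functions $\Delta^jP$. We know of no earlier classification without a bound on the type, even for hypersurfaces.

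Every complex orbit of a compact group of unitary transformations is of finite type, and it is natural to ask whether there are other examples. The analogous question for Einstein submanifolds was answered for hypersurfaces by Smyth \cite{Sm}, for complete intersections by Hano \cite{Ha}, and recently for surfaces and threefolds (see \cite{CL}, \cite{KE3}). These theorems do not apply here, since a submanifold of finite type need not be Einstein.

In this paper we show that there are no other examples among curves and surfaces of any codimension (Theorem \ref{T:surf}) and among complete intersections of any dimension (Theorem \ref{T:tang} and its Corollary). We also prove that a submanifold of finite type whose polar divisor has a Levi nondegenerate component is a Veronese manifold (Theorem \ref{T:ver}). We do not settle the question for arbitrary submanifolds of dimension at least three.

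Following Calabi \cite{Cal}, we extend the K\"ahler potential to $M\times\bar M$. Then $\Delta$ becomes an operator with meromorphic coefficients, and we use Eqn. (\ref{E:type}) in two ways. Along some divisors $\Delta$ increases the orders of poles, which is incompatible with (\ref{E:type}). Growth of denominators under iterated Laplacians is a familiar tool for real submanifolds of finite type (see \cite{CDS}). Along certain other subvarieties $\Delta$ does not decrease the order of vanishing. There the invertibility of $P_0$ bounds the multiplicities of hyperplane sections of $M$.

\section{The Laplace-Beltrami operator on $M\times\bar M$}

Let $n\geq1$ be the dimension of $M$, $L$ its hyperplane bundle, and $\bar M$ the same manifold with the opposite complex structure. Replacing $\CP^N$ with the span of $M$, we assume that $M$ lies in no hyperplane. A general point of a variety is a point outside a suitable proper Zariski closed subset.

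Let $Z(z)\in\C^{N+1}$ be a local holomorphic lift of $M$. The vector $W(w)=\overline{Z(w)}$ is holomorphic on $\bar M$. We regard it as a linear form on $\C^{N+1}$ and denote the bilinear pairing by $\langle\cdot,\cdot\rangle$. Then
\[
   K(z,w)=\langle Z(z),W(w)\rangle
\]
is a holomorphic section of $L\boxtimes\bar L$ on $M\times\bar M$. Write $\p_k=\p/\p z^k$ and $\p_{\bar l}=\p/\p\bar w^l$. The metric, the Laplace-Beltrami operator (up to a constant factor), and the projector extend meromorphically from the diagonal by the formulas
\[
   g_{k\bar l}=\p_k\p_{\bar l}\log K,\qquad \Delta=g^{\bar lk}\p_k\p_{\bar l},\qquad P=\frac{Z\otimes W}{K}.
\]
Set $Z_k=\p_kZ-(\p_k\log K)Z$ and $W_{\bar l}=\p_{\bar l}W-(\p_{\bar l}\log K)W$. Since $\p_kP=Z_k\otimes W/K$ and $\p_{\bar l}Z_k=-g_{k\bar l}Z$, we get
\begin{equation}\label{E:DP}
   \Delta P+nP=\frac{g^{\bar lk}\,Z_k\otimes W_{\bar l}}{K}.
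\end{equation}

We call the hypersurface $D=\{K=0\}$ the {\it polar divisor}. Denote by $R$ the closure of the zero set of $\det g$ in the complement of $D$. For a subset $H\subset M\times\bar M$ we denote its slices by $H_z\subset\bar M$ and $H_w\subset M$.

Neither $D$ nor $R$ meets the diagonal. Therefore each irreducible component $H$ of $D\cup R$ projects onto both factors. By Sard's theorem, a reduced local equation $r$ of $H$ satisfies
\begin{equation}\label{E:sard}
   d_zr\neq0 \mbox{ and } d_wr\neq0
\end{equation}
at a general point of $H$. The identity $K(w,z)=\overline{K(z,w)}$ allows us to interchange the two factors in all statements below.

The Veronese manifolds and the Segre-Veronese surfaces are the embeddings of $\CP^n$ and $\CP^1\times\CP^1$ with the kernels
\[
   \Big(1+\sum_k z^k\bar w^k\Big)^\mu \mbox{ and } (1+z^1\bar w^1)^{\mu_1}(1+z^2\bar w^2)^{\mu_2},
\]
respectively. The standard quadric is given by the equation $\sum Z_i^2=0$. By Calabi's rigidity theorem \cite{Cal}, the kernel determines the embedding up to a unitary transformation, and we identify unitarily congruent submanifolds.

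\begin{lemma}\label{L:hom}
{\rm (a)} An orbit $M$ of a compact group of unitary transformations is of finite type. In particular, so are the three kinds of submanifolds just listed.

{\rm (b)} If $M\cong\CP^n$ and $D$ has bidegree $(1,1)$, then $M$ is a Veronese manifold.
\end{lemma}
{\it Proof.} (a) The entries of $P$ span a finite dimensional representation. It lies in a finite sum of isotypic components of $C^\infty(M)$. These components are invariant under $\Delta$ and are finite dimensional by Frobenius reciprocity.

(b) In homogeneous coordinates $K=f^\mu$, where $f$ is a sesquilinear form on $\C^{n+1}$. Since $f(x,x)^\mu>0$ for $x\neq0$, the form $f$ becomes positive definite Hermitian after multiplication by a root of unity. \qed

\medskip

Given a germ $Y$ of a complex submanifold of $M\times\bar M$, denote by $\nu_Y(f)$ the order of a meromorphic germ $f$ along $Y$. For holomorphic $f$ it is the exponent of the largest power of the ideal of $Y$ which contains $f$.

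\begin{lemma}\label{L:val}
Assume that $M$ is of finite type.

{\rm (a)} The meromorphic functions $\Delta^jP$, $j\geq0$, span a finite dimensional space. In particular, their pole orders along any hypersurface are bounded.

{\rm (b)} Suppose that $\nu_Y(\Delta f)\geq\nu_Y(f)$ for all $f$. Then for any nonzero linear form $\sigma$
\[
   \nu_Y(\sigma(Z))\leq\nu_Y(K) \mbox{ and } \nu_Y(\sigma(W))\leq\nu_Y(K).
\]
\end{lemma}
{\it Proof.} By Eqn. (\ref{E:type}) there are nonzero polynomials $p,q$ such that $p(\Delta)P=0$ and $q(\Delta)P=P_0$ on the diagonal. Both identities continue to $M\times\bar M$, and the first one gives (a). The constant matrix $P_0$ is the mean value of $P$. It is positive definite because $M$ lies in no hyperplane. If $\nu_Y(\sigma(Z))>\nu_Y(K)$, then the entries of $\sigma P=\sigma(Z)W/K$ have positive order. So do the entries of $q(\Delta)\sigma P=\sigma P_0$. As they are constant, $\sigma P_0=0$, whence $\sigma=0$. The second inequality is proved in the same way. \qed

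\medskip

We call a component $H$ of $R$ {\it transversal} if at its general point the matrix $(g_{k\bar l})$ has corank one and both of its null vectors $u^k\p_k$ and $v^l\p_{\bar l}$ are transversal to $H$.

\begin{lemma}\label{L:fold}
If $M$ is of finite type, then $R$ has no transversal components.
\end{lemma}
{\it Proof.} Let $H=\{r=0\}$ be such a component and $m\geq1$ the order of $\det g$ along it. Near a general point of $H$, with a suitable normalization of the null vectors,
\[
   g^{\bar lk}=r^{-m}\left(u^kv^l+O(r)\right).
\]
Where $K\neq0$, the vectors $Z_k$ are linearly independent and so are the vectors $W_{\bar l}$. Thus $\Delta P$ has a pole along $H$ by Eqn. (\ref{E:DP}). For $s\geq1$ and a holomorphic function $a$,
\[
   \Delta(r^{-s}a)=r^{-s-m-2}\left(s(s+1)\,a\,(u^k\p_kr)(v^l\p_{\bar l}r)+O(r)\right).
\]
Hence each further application of $\Delta$ increases the order of the pole, which contradicts Lemma \ref{L:val}(a). \qed

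\section{Levi nondegenerate components of the polar divisor}

Let $H$ be a component of $D$ on which $K$ vanishes to order $\mu$. Near a general point of $H$ we have $K=r^\mu e^h$ with a holomorphic function $h$. The {\it Levi form} of $H$ is the restriction of $(\p_k\p_{\bar l}r)$ to $\ker d_zr\times\ker d_wr$. We call $H$ Levi nondegenerate if this form is nondegenerate at a general point.

\begin{lemma}\label{L:mult}
Let $M$ be of finite type and $(z_0,w_0)$ a general point of a Levi nondegenerate component $H$. Then no hyperplane section of $M$ has multiplicity greater than $\mu$ at $z_0$.
\end{lemma}
{\it Proof.} Near $(z_0,w_0)$ choose frames $e_i$ and $e'_j$ of the vectors tangent to the two factors such that $e_1r=e_1'r=1$ and $e_ir=e_j'r=0$ for $i,j>1$. We have
\[
   g_{k\bar l}=-\mu\frac{\p_kr\,\p_{\bar l}r}{r^2}+\mu\frac{\p_k\p_{\bar l}r}{r}+\p_k\p_{\bar l}h.
\]
Multiply the first column of the matrix $g(e_i,e'_j)$ by $r^2$ and the other columns by $r$. The result is holomorphic. On $H$ it is block triangular, and its diagonal blocks are $-\mu$ and $\mu$ times the Levi form. It is therefore invertible, whence
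\begin{equation}\label{E:orders}
   g^{\bar lk}=O(r) \mbox{ and } g^{\bar lk}\p_{\bar l}r=O(r^2).
\end{equation}
Take coordinates $z^k$ centered at $z_0$ and coordinates on $\bar M$ with $\bar w^1=r(z_0,w)$. Let $Y=\{z=0,\ \bar w^1=0\}$. Then $\nu_Y(r)=1$, and $\p_{\bar l}r-\delta^1_l$ vanishes on $Y$. It follows from Eqn. (\ref{E:orders}) that $\nu_Y(g^{\bar lk})\geq1$ and $\nu_Y(g^{\bar1k})\geq2$. The derivations $\p_k$ and $\p_{\bar1}$ lower $\nu_Y$ by at most one, and the derivations $\p_{\bar l}$ with $l>1$ do not lower it. Thus $\Delta$ does not lower $\nu_Y$. Now Lemma \ref{L:val}(b) applies, since $\nu_Y(K)=\mu$ and $\nu_Y(\sigma(Z))$ is the multiplicity of $\sigma(Z)$ at $z_0$. \qed

\begin{theorem}\label{T:ver}
Let $M$ be of finite type and $n\geq2$. If $D$ has a Levi nondegenerate component, then $M$ is a Veronese manifold.
\end{theorem}
{\it Proof.} Take $H$ and $(z_0,w_0)$ as in Lemma \ref{L:mult}. We may assume that $z_0$ is a regular value of the projection of the smooth locus of $H$ to $M$. Let $E$ be the component of $H_{z_0}$ through $w_0$.

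Consider the linear forms which vanish on $M$ to order at least $\mu$ at $z_0$. By Lemma \ref{L:mult}, taking the term of degree $\mu$ maps this space injectively to $S^\mu T^*_{z_0}M$. For $w\in E$ near $w_0$ it maps $W(w)$ to a nonzero multiple of $(d_zr)^\mu$. Levi nondegeneracy means that $w\mapsto[d_zr]$ is a local biholomorphism of $E$ to $\CP^{n-1}$. Therefore $E$ is projectively equivalent to the $\mu$-th Veronese image of $\CP^{n-1}$. Thus $E\cong\CP^{n-1}$ and $\bar L|_E=\OO(\mu)$.

Write the divisor of $K$ as $\mu H+D'$ and restrict it to $\{z_0\}\times E$. The derivatives $\p_kr$ give $n\geq2$ linearly independent sections of the restriction of $\OO(H)$, so this restriction has degree at least one. The divisor $D'$ does not contain $\{z_0\}\times E$. Comparing degrees, we see that $D'$ is disjoint from $\{z_0\}\times E$ and that $\OO(H)$ restricts to $\OO(1)$. The sections $\p_kr$ then have no common zero, so $H$ is smooth along $\{z_0\}\times E$. By the choice of $z_0$, the slice $H_{z_0}$ is smooth along $E$ as well. Hence $E$ is a connected component of the hyperplane section $D_{z_0}$. Hyperplane sections are connected, so $D_{z_0}=E$ and $D=H$.

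We have shown that $E\cong\CP^{n-1}$ is an ample divisor with normal bundle $\OO(1)$. By Kodaira's theorem $H^1(\OO(-E))=0$, whence $H^1(\OO_{\bar M})=0$ and all sections of $\OO_E(1)$ extend to sections of $\OO(E)$. Thus $|E|$ defines a finite morphism $\bar M\to\CP^n$ of degree $E^n=1$, which is an isomorphism. Now $L=\OO(\mu)$ and $H$ has bidegree $(1,1)$. The Theorem follows from Lemma \ref{L:hom}(b). \qed

\section{Curves and surfaces of finite type}

In the next two lemmas we assume that $n=2$ and that the Levi form of every component of $D$ vanishes identically. Let $(z_0,w_0)$ be a general point of a component $H$ of multiplicity $\mu$. The plane field $\ker d_zr\oplus\ker d_wr$ on $H$ is integrable. Its local first integral is constant on the fibres of both projections. Therefore there are coordinates $(t,\alpha)$ on $M$ and $(t',\beta)$ on $\bar M$, centered at $z_0$ and $w_0$, in which
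\begin{equation}\label{E:flat}
   K=r^\mu e^h,\qquad r=t-t'.
\end{equation}
Let $\Lambda\subset H_{w_0}$ and $\Lambda'\subset H_{z_0}$ be the irreducible curves which contain $\{t=0\}$ and $\{t'=0\}$. For $w\in\Lambda'$ the section $K(\cdot,w)$ is divisible by $s^\mu$, where $s$ is the canonical section of $\OO(\Lambda)$. The quotient restricts to a holomorphic section
\[
   K_1 \mbox{ of } L(-\mu\Lambda)\boxtimes\bar L \mbox{ on } \tilde\Lambda\times\tilde\Lambda',
\]
where the tilde denotes normalization. We also use $\alpha,\beta$ for points and local coordinates of $\tilde\Lambda,\tilde\Lambda'$. The zeros of $K_1(\cdot,\beta)$ are the points where $\Lambda$ meets the residual part of the corresponding hyperplane section.

On $Y=\{t=t'=0\}$ we have $e^h=K_1(ds/dt)^\mu$. The conormal field $dt$ is rational along $\Lambda$, because it equals $-d_zf/\p_{t'}f$ at $w=w_0$, where $f$ is a global equation of $H$. Thus $e^h|_Y$ is the product of $K_1$ and a rational factor which depends only on $\alpha$.

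\begin{lemma}\label{L:nondeg}
The function $\gamma=\p_\alpha\p_\beta h$ does not vanish identically on $H$.
\end{lemma}
{\it Proof.} Suppose that it does. Then $K_1$ is a product of a section on $\tilde\Lambda$ and a section on $\tilde\Lambda'$, so the zeros of $K_1(\cdot,\beta)$ do not move with $\beta$.

Since $w_0$ is general, the components $\Lambda_j(w)$ of $D_w$ vary holomorphically for $w$ near $w_0$. By Eqn. (\ref{E:flat}), applied to each component of $D$, the curve $\Lambda_j(w)$ depends on $w$ only through one function $t_j'(w)$. The rational function $\eta=\p_\beta\log K(\cdot,w_0)$ on $M$ is nonconstant, because $\p_\beta W$ is not proportional to $W$. Its polar curves are the $\Lambda_j(w_0)$ with $\p_\beta t'_j\neq0$.

For such $j$, every curve $\Lambda_j(w)$ with $w$ near $w_0$ occurs already for some $w\in\Lambda'$. Hence all these curves meet $\Lambda$ within a fixed finite set. If $\Lambda_j\cdot\Lambda>0$, one point $x$ of this set lies on $\Lambda_j(w)$ for a Zariski dense set of $w$. Then $K(x,\cdot)=0$, contrary to $K(x,x)>0$. Therefore $\Lambda_j\cdot\Lambda=0$. The complete curves extending $\{t=c\}$ for small $c$ are numerically equivalent to $\Lambda$, so they miss the poles of $\eta$. Thus $\eta$ is constant on them.

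It follows that the direction $\p_\alpha$ extends to the rational line field $a=\ker d\eta$ on $M$. Moving $w_0$ slightly, we get $g(z,w)(a_z,\p_\beta)=0$ for all $z$ and all $w$ near $w_0$. By analytic continuation, for general $w$ the covectors $g(z,w)(a_z,\cdot)$ have a kernel $b_w$ independent of $z$. Setting $z=w$ we see that $\bar b_w$ is the orthogonal complement of $a_w$. By Hermitian symmetry,
\[
   g(z,w)(\bar b_z,\bar a_w)=0.
\]
But at $(z_0,w_0)$ the left-hand side has a double pole with the coefficient $\mu\,dt(\bar b_{z_0})\,dt'(\bar a_{w_0})$. This coefficient is nonzero, since $\ker dt=a_{z_0}$ and $\ker dt'=b_{w_0}$. The contradiction proves the Lemma. \qed

\begin{lemma}\label{L:leaf}
If $M$ is of finite type, then $\Lambda$ is a smooth rational curve with $\Lambda^2=0$ which meets the union of the other components of $D_{w_0}$ at exactly one point.
\end{lemma}
{\it Proof.} By Lemma \ref{L:nondeg}, $\gamma(z_0,w_0)\neq0$. Inverting the matrix $g$ obtained from Eqn. (\ref{E:flat}), we get
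\[
   \Delta=\Big(\frac{r^2}{\mu}+O(r^4)\Big)\p_t\p_{t'}+O(r^2)\p_t\p_\beta+O(r^2)\p_\alpha\p_{t'}+\Big(\frac1\gamma+O(r^2)\Big)\p_\alpha\p_\beta.
\]
This operator does not lower $\nu_Y$. By Lemma \ref{L:val}(b), no hyperplane section contains $\Lambda$ with multiplicity greater than $\mu$. Therefore
\begin{equation}\label{E:inj}
   W(\beta)\mapsto K_1(\cdot,\beta)
\end{equation}
is the restriction of an injective linear mapping. In particular, $K_1(\cdot,\beta)$ is nonzero for every $\beta$.

Set $\Delta_1=\gamma^{-1}\p_\alpha\p_\beta$. For a holomorphic function $c$,
\[
   \Delta(r^{-\mu}c)=r^{-\mu}\left(\Delta_1c-(\mu+1)c+O(r)\right).
\]
By Lemma \ref{L:val}(a), a nonzero polynomial in $\Delta_1$ annihilates $Q=e^{-h}Z\otimes W|_Y$. Both $Q$ and $\gamma=\p_\alpha\p_\beta\log K_1$ are rational on $\tilde\Lambda\times\tilde\Lambda'$. As in Eqn. (\ref{E:DP}),
\[
   \Delta_1Q+Q=\gamma^{-1}e^{-h}\,(\p_\alpha Z-Z\p_\alpha h)\otimes(\p_\beta W-W\p_\beta h).
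\]
Let $C\subset\tilde\Lambda\times\tilde\Lambda'$ be an irreducible curve which is not a fibre of either projection. If $K_1$ vanishes on $C$, then $\gamma$ has a double pole along it. If $\gamma$ vanished on $C$, then $\Delta_1Q$ would have a pole along $C$, and $\Delta_1$ would increase its order indefinitely, as in Lemma \ref{L:fold}. Hence $\gamma$ vanishes only along fibres.

For general $\alpha$ consider the mapping
\[
   \xi_\alpha=\p_\alpha\log K_1(\alpha,\cdot):\tilde\Lambda'\to\CP^1.
\]
Its poles are simple and are the zeros of $K_1(\alpha,\cdot)$. Its derivative is $\gamma$, so its ramification divisor $B$ does not depend on $\alpha$. Only finitely many base point free pencils have ramification divisor $B$. Indeed, the line bundle $A$ of such a pencil satisfies $A^2\otimes\omega_{\tilde\Lambda'}\cong\OO(B)$, which leaves finitely many choices. The Wronskian is a morphism from the Grassmannian of pencils in $H^0(A)$ to $|B|$ which is linear in the Pl\"ucker coordinates, so it is finite.

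Thus there is a mapping $y:\tilde\Lambda'\to\CP^1$ such that $\xi_\alpha$ is a M\"obius function of $y$ for infinitely many $\alpha$. If $y(\beta_1)=y(\beta_2)$, the function $K_1(\cdot,\beta_1)/K_1(\cdot,\beta_2)$ has infinitely many critical points and is constant. By the injectivity of (\ref{E:inj}), $\beta_1$ and $\beta_2$ have the same image in $\Lambda'$. Hence $y$ is an isomorphism, and for general $\alpha$ the section $K_1(\alpha,\cdot)$ has a single zero, of multiplicity $\deg\Lambda'$.

The same argument applies with the factors interchanged. The corresponding section $K_1'$ differs from $K_1$ by factors depending on one variable each. It follows that both curves are rational of the same degree $d$ and that, apart from fibres, the divisors of $K_1$ and $K_1'$ equal $d$ times the graph of an isomorphism. The analogue of (\ref{E:inj}) for $K_1'$ identifies $\Lambda$ with the curve of $d$-th powers of linear forms in two variables, so $\Lambda$ is smooth.

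Finally, $K_1(\cdot,\beta)$ is a section of a bundle of degree $d-\mu\Lambda^2$ and has a zero of order at least $d$. Since $\Lambda$ moves, $\Lambda^2\geq0$. Therefore $\Lambda^2=0$ and there are no other zeros. \qed

\begin{theorem}\label{T:surf}
A curve is of finite type if and only if it is a Veronese curve. A surface is of finite type if and only if it is a Veronese or a Segre-Veronese surface.
\end{theorem}
{\it Proof.} Sufficiency follows from Lemma \ref{L:hom}(a). Let $M$ be a curve of finite type. By Eqn. (\ref{E:sard}) every component of $R$ is transversal, so $R$ is empty by Lemma \ref{L:fold}. For general $z$ the function $\p_1\log K(z,\cdot)$ has simple poles on $D_z$ and no critical points elsewhere. It is an unramified covering of $\CP^1$ and hence an isomorphism. Thus $M\cong\CP^1$ and $D_z$ is one point. By symmetry $D$ has bidegree $(1,1)$, and Lemma \ref{L:hom}(b) applies.

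Let $M$ be a surface of finite type. By Theorem \ref{T:ver} we may assume that all the Levi forms vanish. For general $w$, Lemma \ref{L:leaf} applies to every component of $D_w$. This curve is connected and supports an ample divisor. Hence it has at least two components, all of them pass through one point $x(w)$, and they meet nowhere else. A smooth rational curve of square zero is a fibre of a ruling (see \cite{BHPV}, V.4). The base of each of these rulings is dominated by another component of $D_w$. Therefore the bases are rational, and so is $M$.

Let $H_j$ be a component of $D$. Since $M$ is rational, $\OO(H_j)$ is an exterior tensor product of two line bundles. It is topologically trivial on the diagonal, so it has the form $A_j\boxtimes\bar A_j$. The components of $(H_j)_w$ are permuted transitively by monodromy, so they are numerically equivalent. They have square zero and a common point, so there is only one. Thus $A_j=t_j^*\OO(1)$ for a ruling $t_j:M\to\CP^1$. For the same reason, distinct $H_j$ give distinct rulings.

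The equation of $H_j$ is therefore a sesquilinear form on $\C^2$. The interchange of the factors preserves $H_j$, since it preserves its class. Hence the form can be taken Hermitian. It does not vanish on the diagonal, so it is definite. In suitable coordinates on the bases,
\[
   K=\prod_j\left(1+t_j(z)\overline{t_j(w)}\right)^{\mu_j}.
\]
For $i\neq j$, general fibres of $t_i$ and $t_j$ meet at one point, so the mapping $(t_i,t_j)$ is birational.

Suppose that there are at least three factors. The image of $(t_1,t_2,t_3)$ is then the zero set of a trilinear form. Since $t_j(x(w))=-1/\overline{t_j(w)}$, this image is invariant under the product of the three antipodal mappings. That product acts on trilinear forms by an antilinear operator with square $(-1)^3=-1$, and such an operator has no invariant line. So there are exactly two factors. The birational morphism $(t_1,t_2)$ is finite because $L=A_1^{\mu_1}\otimes A_2^{\mu_2}$ is ample. Hence it is an isomorphism, which concludes the proof. \qed

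\section{A fibrewise Legendre transformation}

In this section $n\geq2$. Set $\p_0=\p_{\bar0}=1$. Denote by $T_z$ the span of the vectors $\p_aZ$ and by $T'_w$ the span of the vectors $\p_{\bar b}W$, where $0\leq a,b\leq n$. A hyperplane is tangent to $M$ at $z$ if it contains $T_z$. We say that $M$ has {\it isolated tangencies} if there is a dense Zariski open set $M_0\subset M$ such that each hyperplane is tangent to $M$ at only finitely many points of $M_0$.

Shrinking $M_0$, we may assume that the lift $Z$ and the functions $z^k$ are regular on $M_0$ and that the $dz^k$ form a frame there. On $X=(M_0\times\bar M)\setminus D$ define the mapping
\[
   \phi:X\to M_0\times\C^n,\qquad \phi(z,w)=(z,\xi),\qquad \xi_k=\p_k\log K.
\]
For fixed $z$ the functions $\xi_k$ are, up to an affine change, the Bochner coordinates on $\bar M$ centered at $z$ (see \cite{Bo}). Their global behavior was used by Hulin \cite{Hu} in the study of Einstein submanifolds.

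\begin{lemma}\label{L:finite}
If $M$ has isolated tangencies, then $\phi$ is finite after $M_0$ is shrunk, and every component of $R$ is transversal.
\end{lemma}
{\it Proof.} Let $\Gamma$ be the normalization of the closure of the graph of $\xi$ in $M_0\times\bar M\times\C^n$. It is proper over $M_0\times\C^n$, and $\Gamma\setminus X$ is the hypersurface $\{K=0\}$. Suppose that a component $E$ of this hypersurface dominates $M_0$.

On $\Gamma$ we have $\p_kK=\xi_kK$. So the image of $E$ in $M_0\times\bar M$ consists of pairs for which the hyperplane $W(w)$ is tangent at $z$. This image has dimension at least $n$ and finite fibres over $\bar M$. Hence $E$ dominates $\bar M$. At a general point of $E$ both $\Gamma$ and $E$ are smooth and $E\to\bar M$ is a submersion. Through this point there is a holomorphic disc $(z(\tau),w,\xi(\tau))$ with constant $w$ which meets $\{K=0\}$ only at $\tau=0$. Along it
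\[
   \frac{dK}{d\tau}=\Big(\xi_k\frac{dz^k}{d\tau}\Big)K.
\]
The coefficient of this linear equation is holomorphic and $K$ vanishes at $\tau=0$. Thus $K$ vanishes on the whole disc, a contradiction.

After shrinking $M_0$ we have $\Gamma=X$, so $\phi$ is proper. Its fibres lie in the affine varieties $\bar M\setminus D_z$, so it is finite. Every component $H$ of $R$ meets $X$. Near a general point of $H$ the finite mapping $\phi$ has the form $(r,y)\mapsto(r^{m+1},y)$ with $H=\{r=0\}$. Hence $\ker d\phi$ is a line transversal to $H$. This kernel consists of the vectors $v^l\p_{\bar l}$ with $g_{k\bar l}v^l=0$. Interchanging the factors, we see that the other null vector is transversal as well. \qed

\medskip

Introduce the Gram matrix $G_{ab}=\langle\p_aZ,\p_{\bar b}W\rangle$. Its determinant is a holomorphic section of $A\boxtimes\bar A$, where $A=\omega_M\otimes L^{n+1}$, and
\begin{equation}\label{E:gram}
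   \det G=K^{n+1}\det g.
\end{equation}

\begin{lemma}\label{L:simple}
If $M$ has isolated tangencies, then $\det G$ vanishes to order at most one along every component $H$ of $D$.
\end{lemma}
{\it Proof.} The section $K$ has a simple zero along $H$, since otherwise $W(w)$ would be tangent along $H_w$. By Eqn. (\ref{E:sard}), $d_zK\neq0$ and $d_wK\neq0$ at a general point of $H$. In particular, $Z$ does not annihilate $T_w'$ there.

Assume that $G$ has corank $c\geq1$ at a general point of $H$. Fix a general $w$ and a small smooth piece $S\subset H_w\cap M_0$ consisting of such points. Consider the pairs $(z,[v])$, where $z\in S$ and $v\in T'_w$ annihilates $T_z$. They form a manifold of dimension $n+c-2$. The mapping $(z,[v])\mapsto[v]$ has finite fibres, so it is an immersion on a dense open subset. Differentiating the identity $\langle Z,v\rangle=0$ we get $\langle Z,dv\rangle=0$. Thus the rank of this mapping is at most $n-1$, and $c=1$.

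Regard $v$ as a holomorphic function on $S$ and take a point $z$ where $[v]$ is an immersion. Let $u=u^a\p_aZ\neq0$ annihilate $T'_w$, and set $U=\sum_{k\geq1}u^k\p_k$. The vector $U$ is nonzero, since $u$ is not proportional to $Z$. It is tangent to $S$, since $UK=\langle u,W\rangle-u^0K=0$. Hence $Uv\in T_w'$ is not proportional to $v$ and does not annihilate $T_z$. It does annihilate $Z$, so $\langle\p_pZ,Uv\rangle\neq0$ for some $p\geq1$. Differentiating the identity $\langle\p_pZ,v\rangle=0$ along $U$, we get $\langle U\p_pZ,v\rangle\neq0$.

Write $v=v^b\p_{\bar b}W$. As $G$ has corank one, $\p_p\det G$ is a nonzero multiple of
\[
   u^a(\p_pG_{ab})v^b=\langle u^0\p_pZ+U\p_pZ,v\rangle=\langle U\p_pZ,v\rangle,
\]
which proves the Lemma. \qed

\begin{theorem}\label{T:tang}
A submanifold of dimension $n\geq2$ with isolated tangencies is of finite type if and only if it is a linear subspace or a standard quadric.
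\end{theorem}
{\it Proof.} Sufficiency follows from Lemma \ref{L:hom}(a). Let $M$ be of finite type. By Lemmas \ref{L:fold} and \ref{L:finite}, $R$ is empty. By Eqn. (\ref{E:gram}) and Lemma \ref{L:simple}, the quotient $K/\det G$ is holomorphic. Hence the bundle $B=\omega_M^{-1}\otimes L^{-n}$ has a nonzero section. The genus $\rho$ of a smooth curve section of $M$ satisfies
\[
   2\rho-2=-L^n-B\cdot L^{n-1}\leq-\deg M.
\]
Thus $\deg M\leq2$, and $M$ is a linear subspace or a quadric hypersurface.

In the second case a unitary transformation brings the equation of $M$ to the form $\sum a_iZ_i^2=0$ with $a_i>0$. The maximal minors of the matrix $(\p_aZ)$ are proportional, up to sign, to the components of the gradient of this equation. By the Cauchy-Binet formula, $\det G$ is a nonvanishing multiple of $\sum a_i^2Z_iW_i$. The function $K/\sum a_i^2Z_iW_i$ is then holomorphic on $M\times\bar M$ and hence constant. Therefore all the $a_i$ are equal. \qed

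\medskip

Theorems \ref{T:surf} and \ref{T:tang} give the classification of complete intersections.
\begin{corollary}
A smooth complete intersection of positive dimension in $\CP^N$ is of finite type if and only if it is a linear subspace or a standard quadric in a linear subspace. In particular, every smooth hypersurface of degree at least three is of infinite type.
\end{corollary}
{\it Proof.} In its span, $M$ is cut out by equations of degrees $d_i\geq2$. It is well known that such a variety has isolated tangencies (see \cite{FL}). Indeed, a hyperplane tangent along a curve $C$ would give a nonzero section over $C$ of the twisted conormal bundle $\bigoplus L^{1-d_i}$, which is impossible. For $n\geq2$ we apply Theorem \ref{T:tang}. For $n=1$ we apply Theorem \ref{T:surf} and recall that the only rational normal curves which are complete intersections are the line and the conic. \qed

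\end{document}
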